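\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsmath,mathtools}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wedges}{\wedge \cdots \wedge}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}

\title{A determinant inequality and Z\"ust's calibration on $\mathbf R^{16}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z\"ust constructed a self-dual calibration $\Phi$ of degree $8$ on $\mathbf R^{16}$ with $|\Phi^2| = 294$ and deduced that the comass is not multiplicative on orthogonal products. We give a short proof of his theorem, including its four-term estimate. The squares of the four terms are minors of one $8 \times 16$ matrix, whose norm does not depend on the plane. The estimate then follows from the inequality of arithmetic and geometric means.
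\end{abstract}

\maketitle

\section{Introduction}

In the theory of Harvey and Lawson \cite{HL}, a submanifold is shown to minimize volume by exhibiting a closed form that restricts to its volume form and is at most $1$ on every oriented plane. For forms with constant coefficients on a Euclidean space $X$, the last condition is a problem in linear algebra. Write $\bG(X,k)$ for the set of simple $k$-vectors of length one. A $k$-form $\alpha$ has comass $\|\alpha\| \coloneqq \max\{\alpha(\xi) : \xi \in \bG(X,k)\}$, and it is a calibration if $\|\alpha\| \leq 1$.

Let $X = X_1 \oplus X_2$ be the orthogonal sum of two Hermitian spaces of complex dimension $4$. Denote its K\"ahler form by $\omega$ and orient it by $\vol \coloneqq \frac{1}{8!}\omega^8$. Let $\Omega$, $\Omega_1$, $\Omega_2$ be holomorphic volume forms on $X$, $X_1$, $X_2$, by which we mean products of the coordinate functions of a unitary basis. Their phases are arbitrary. The purpose of this paper is to give a simple proof of the following theorem of Z\"ust.

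\begin{Thm}[{\cite[Theorem~1.1]{Z}}]
\label{thm:main}
Put
\[
\Phi \coloneqq \Re\Omega + \tfrac{1}{4!}\omega^4 + \Re(\Omega_1 + \Omega_2) \wedge \tfrac12\omega^2 .
\]
Then every $\xi \in \bG(X,8)$ satisfies
\begin{equation}
\label{eq:main}
|\Phi(\xi)| \leq |\Omega(\xi)| + \tfrac{1}{4!}|\omega^4(\xi)| + \sum_{l=1}^2|(\Omega_l \wedge \tfrac12\omega^2)(\xi)| \leq 1 ,
\end{equation}
so $\Phi$ is a calibration. In addition, $\ast\Phi = \Phi$ and $\Phi^2 = 294\vol$.
\end{Thm}

The interest of $\Phi$ comes from Federer's product question \cite[\S1.8.4]{F}. In its version for the comass, it asks if $\|\alpha \wedge \beta\| = \|\alpha\|\|\beta\|$ for forms on orthogonal subspaces. This is true when one factor is simple, and in several cases of small degree or codegree treated by Morgan \cite[Theorem~5.1]{M}. Theorem~\ref{thm:main} shows that it fails in general.

\begin{Cor}[\cite{Z}]
\label{cor:product}
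Let $\Phi_1$ and $\Phi_2$ be the pullbacks of $\Phi$ under the two projections $X \oplus X \to X$. Then $\|\Phi_1 \wedge \Phi_2\| \geq \frac{294}{256} > \|\Phi_1\|\|\Phi_2\|$.
\end{Cor}

The difficulty in Theorem~\ref{thm:main} is the second inequality of \eqref{eq:main}. The argument in \cite[Section~3]{Z} is the only earlier proof we know. It puts $\xi$ in the normal form of Harvey and Lawson and expands the mixed terms in minors of a unitary matrix, with coefficients depending on four angles. An identity for complementary minors and several changes of phase reduce the resulting sum to a calibration of Bryant and Harvey \cite[Theorem~2.38]{BH}. A trigonometric estimate then combines the terms.

The proof below needs no normal form and no previously known calibration. It bounds all four terms at once by means of the following inequality, which is proved in a few lines in Section~\ref{subsec:determinants}. Here $|A|^2 \coloneqq \tr(A^\ast A)$, and square brackets denote matrices placed side by side.

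\begin{Prop}
\label{prop:det}
Any complex $2n \times n$ matrices $A_1, \dots, A_m$ satisfy
\[
\sum_{j<k} \bigl|\det[A_j,A_k]\bigr|^{2/n} \leq \biggl(\frac{1}{2n}\sum_j |A_j|^2\biggr)^{2} .
\]
\end{Prop}

To apply it, we observe that on a generic real $8$-plane, $\omega$ agrees with a complex bilinear $2$-form. The four terms in \eqref{eq:main} thereby become Pfaffians, that is, square roots of determinants. This matches the exponent $2/n$ for $n = 4$.

The ingredients of Proposition~\ref{prop:det} are borrowed from packing problems. Its proof is a weighted version of Rankin's simplex bound \cite{R}, applied to subspaces through their traceless projections, as Conway, Hardin and Sloane do in \cite{CHS}. Bounding the determinant of a difference by its norm is standard for unitary codes, see Liang and Xia \cite{LX} and \cite[Lemma~1.2]{HR}. The use of Pfaffians was suggested by Cartan's coordinates for pure spinors \cite{C} and by the spinor descriptions of calibrations in \cite{DH,Z}. A related estimate in that setting is due to Reardon-Smith: a special case of \cite[Lemma~1]{RS}, proved with a normal form and four angles, bounds the modulus of a sum of four coordinates of a pure spinor. None of these results is assumed here.

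The classification of the planes calibrated by $\Phi$ and its realization as a spinor product are separate theorems of \cite{Z}, which we do not revisit.

\section{Preliminaries}

\subsection{Exterior algebras}
\label{subsec:exterior}

Forms are alternating, multilinear over $\R$, and may take complex values. The coordinate functions of $\C^n$ are written $Z_j = E_{2j-1} + \bi E_{2j}$. The monomials $E_J$, for $J \subset \{1,\dots,2n\}$, are an orthonormal basis of the real forms. The K\"ahler form $\omega = \sum_j E_{2j-1} \wedge E_{2j}$ and the real inner product are related by
\begin{equation}
\label{eq:hermitian}
v^\ast w = \langle v,w \rangle + \bi\,\omega(v,w), \qquad v,w \in \C^n .
\end{equation}

A skew-symmetric complex $2m \times 2m$ matrix $B$ defines the $2$-form $\beta(v,w) = v^T B w$, that is, $\beta = \sum_{j<k} B_{jk}\, Z_j \wedge Z_k$. We use the definition of the Pfaffian and its classical relation to the determinant,
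\begin{equation}
\label{eq:pfaffian}
\tfrac{1}{m!}\beta^m = \Pf(B)\, Z_1 \wedges Z_{2m}, \qquad \Pf(B)^2 = \det B .
\end{equation}

The Hodge star is given on real forms by $\alpha \wedge \ast\gamma = \langle \alpha,\gamma \rangle \vol$ and is extended linearly over $\C$. Consider an orthogonal sum of two oriented spaces of even dimension, with stars $\ast_1$ and $\ast_2$. If $\alpha$ is a $p$-form on the first and $\gamma$ is a $q$-form on the second, then
\begin{equation}
\label{eq:star}
\ast(\alpha \wedge \gamma) = (-1)^{pq}\, (\ast_1\alpha) \wedge (\ast_2\gamma) ,
\end{equation}
as one sees on monomials.

For completeness, we recall how the corollary is deduced in \cite{Z}.

\begin{proof}[Proof of Corollary~\ref{cor:product}]
The isometric embedding $x \mapsto (x,x)/\sqrt2$ pulls $\Phi_1 \wedge \Phi_2$ back to $2^{-8}\Phi^2 = \frac{294}{256}\vol$, while $\|\Phi_1\| = \|\Phi_2\| = \|\Phi\| \leq 1$.
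\end{proof}

\subsection{Determinants}
\label{subsec:determinants}

Let $M$ be a complex $d \times d$ matrix. The inequality of arithmetic and geometric means for the eigenvalues of $M^\ast M$ reads
\begin{equation}
\label{eq:amgm}
|\det M|^{2/d} \leq \tfrac1d |M|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Factor $A_j = U_jT_j$, where $U_j^\ast U_j = I_n$ and $T_j$ is an $n \times n$ matrix. Set
\[
t_j \coloneqq |\det T_j|^{2/n}, \qquad t \coloneqq \sum_j t_j, \qquad R_j \coloneqq U_jU_j^\ast - \tfrac12 I_{2n} .
\]
The matrix $R_j$ is Hermitian with eigenvalues $\pm\frac12$, so $|R_j|^2 = \frac n2$. Since
\[
[U_j,U_k]\,[U_j,-U_k]^\ast = R_j - R_k ,
\]
we have $|\det[U_j,U_k]|^2 = |\det(R_j - R_k)|$. By \eqref{eq:amgm},
\[
\bigl|\det[A_j,A_k]\bigr|^{2/n} = t_jt_k\,|\det(R_j - R_k)|^{1/n} \leq \frac{t_jt_k}{2n}\,|R_j - R_k|^2 .
\]
Sum over $j<k$ and expand the squares to get
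\[
\sum_{j<k} \bigl|\det[A_j,A_k]\bigr|^{2/n} \leq \frac{1}{2n}\biggl(t\sum_j t_j|R_j|^2 - \Bigl|\sum_j t_jR_j\Bigr|^2\biggr) \leq \frac{t^2}{4} .
\]
Finally, $t_j \leq \frac1n|T_j|^2 = \frac1n|A_j|^2$, again by \eqref{eq:amgm}.
\end{proof}

\subsection{Classical calibrations}
\label{subsec:classical}

The next lemma is well known. It enters only in the computation of $\ast\Phi$ and $\Phi^2$.

\begin{Lem}
\label{lem:classical}
Let $\Omega$ be a holomorphic volume form on $\C^n$, where $n = 2m$. Then $\frac{1}{m!}\omega^m$ and $\Re\Omega$ are self-dual, with squared norms $\binom nm$ and $2^{n-1}$.
\end{Lem}

\begin{proof}
The form $\frac{1}{m!}\omega^m$ is the sum of the $\binom nm$ products of $m$ distinct factors $E_{2j-1} \wedge E_{2j}$, and the star sends each product to the complementary one.

Choose unitary coordinates with $\Omega = Z_1 \wedges Z_n$. Half of the $2^n$ monomials in this product have coefficient $\pm1$ and the others have coefficient $\pm\bi$, which gives the norm of $\Re\Omega$. On a single complex line, $\ast Z = -\bi Z$. Hence \eqref{eq:star} yields $\ast\Omega = (-1)^{n(n-1)/2}(-\bi)^n\,\Omega = \Omega$.
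\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Choose unitary coordinates on $X_1$ and $X_2$ in which $\Omega_1 = Z_1 \wedges Z_4$ and $\Omega_2 = Z_5 \wedges Z_8$. Then $X = \C^8$, and $\Omega$ differs from $\Omega_0 \coloneqq \Omega_1 \wedge \Omega_2$ by a factor of modulus one.

\begin{Lem}
\label{lem:minors}
Let $\xi \in \bG(\C^8,8)$ with $\Omega_0(\xi) \neq 0$. There are complex $8 \times 4$ matrices $A_1,\dots,A_4$ with $\sum_j |A_j|^2 = 8$ and
\begin{align*}
\det[A_1,A_2] &= \Omega_0(\xi)^2, & \det[A_1,A_4] &= \bigl((\Omega_1 \wedge \tfrac12\omega^2)(\xi)\bigr)^2, \\
\det[A_3,A_4] &= \bigl(\tfrac{1}{4!}\omega^4(\xi)\bigr)^2, & \det[A_3,A_2] &= \bigl((\Omega_2 \wedge \tfrac12\omega^2)(\xi)\bigr)^2 .
\end{align*}
\end{Lem}

\begin{proof}
Write $\xi = v_1 \wedges v_8$ with $\langle v_j,v_k \rangle = \delta_{jk}$. The complex matrix $V \coloneqq [v_1,\dots,v_8]$ has determinant $\Omega_0(\xi) \neq 0$. By \eqref{eq:hermitian},
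\begin{equation}
\label{eq:gram}
V^\ast V = I + \bi W, \qquad W_{jk} \coloneqq \omega(v_j,v_k) ,
\end{equation}
where $W$ is real and skew-symmetric. Define the skew-symmetric matrix $B$ by $V^TBV = W$, divide it into $4 \times 4$ blocks $B^{jk}$, and put
\[
[A_1,A_2,A_3,A_4] \coloneqq VV^T\,[I,B] = VV^T
\begin{pmatrix}
I_4 & 0 & B^{11} & B^{12} \\
0 & I_4 & B^{21} & B^{22}
\end{pmatrix}.
\]

The form $\beta(v,w) \coloneqq v^TBw$ satisfies $\beta(v_j,v_k) = \omega(v_j,v_k)$. Thus $\beta$ and $\omega$ agree on the real span of the $v_j$, and we may replace $\omega$ by $\beta$ in any wedge product that is evaluated on $\xi$. In $\Omega_1 \wedge \beta^2$ only the coordinates $Z_5,\dots,Z_8$ of $\beta$ contribute, and in $\Omega_2 \wedge \beta^2$ only $Z_1,\dots,Z_4$. So \eqref{eq:pfaffian} gives
\begin{align*}
\Omega_0(\xi) &= \det V, & (\Omega_1 \wedge \tfrac12\omega^2)(\xi) &= \Pf(B^{22})\det V, \\
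\tfrac{1}{4!}\omega^4(\xi) &= \Pf(B)\det V, & (\Omega_2 \wedge \tfrac12\omega^2)(\xi) &= \Pf(B^{11})\det V .
\end{align*}
Since $\det(VV^T) = (\det V)^2$ and $\Pf^2 = \det$, the squares of these numbers are the four stated minors.

It remains to compute the norm. By \eqref{eq:gram} and its complex conjugate,
\[
|VV^T|^2 = \tr(V^\ast V\, V^T\overline V) = \tr\bigl((I + \bi W)(I - \bi W)\bigr) = 8 + \tr(W^2) .
\]
The matrix $\bi VV^TB = V(\bi W)V^{-1} = VV^\ast - I$ is Hermitian and similar to $\bi W$, whence
\[
|VV^TB|^2 = \tr\bigl((\bi W)^2\bigr) = -\tr(W^2) .
\]
Adding the two identities gives $\sum_j|A_j|^2 = 8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in \eqref{eq:main} is the triangle inequality. For the second, we may assume by continuity that $\Omega_0(\xi) \neq 0$. Indeed, if the columns of $V$ are an oriented basis of $\xi$, then $V + \varepsilon I$ is invertible for all small $\varepsilon > 0$, and its columns span planes that converge to $\xi$. By Lemma~\ref{lem:minors} and Proposition~\ref{prop:det} with $n = m = 4$, the sum of the four terms is at most
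\[
\sum_{j<k}\bigl|\det[A_j,A_k]\bigr|^{1/2} \leq \biggl(\frac18\sum_j|A_j|^2\biggr)^2 = 1 .
\]
This establishes \eqref{eq:main}.

The remaining assertions follow from the same count as in \cite{Z}. Let $\omega_l$ be the K\"ahler form of $X_l$. From $\omega = \omega_1 + \omega_2$ and $\Omega_l \wedge \omega_l = 0$ we get
\[
\Phi = \Re\Omega + \tfrac{1}{4!}\omega^4 + \Re\Omega_1 \wedge \tfrac12\omega_2^2 + \Re\Omega_2 \wedge \tfrac12\omega_1^2 .
\]
Each summand is self-dual by Lemma~\ref{lem:classical} and \eqref{eq:star}, so $\ast\Phi = \Phi$. To a monomial $E_J$ attach the set of those $j$ for which $J$ contains exactly one of $2j-1$ and $2j$. For the monomials of the four summands, this set is $\{1,\dots,8\}$, $\emptyset$, $\{1,\dots,4\}$ and $\{5,\dots,8\}$, respectively. The summands are therefore orthogonal, and Lemma~\ref{lem:classical} gives
\[
\Phi^2 = \Phi \wedge \ast\Phi = (128 + 70 + 8 \cdot 6 + 8 \cdot 6)\vol = 294\vol . \qedhere
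\]
\end{proof}

\begin{Rem}
The argument also explains the role of the dimension. Let $X_1$ and $X_2$ have any even complex dimension $n = 2r$. The proof of Lemma~\ref{lem:minors} applies unchanged and produces $2n \times n$ matrices with $\sum_j|A_j|^2 = 2n$. For every $\xi \in \bG(X,2n)$, Proposition~\ref{prop:det} then gives
\[
|\Omega(\xi)|^{4/n} + \bigl|\tfrac{1}{n!}\omega^n(\xi)\bigr|^{4/n} + \sum_{l=1}^2\bigl|(\Omega_l \wedge \tfrac{1}{r!}\omega^r)(\xi)\bigr|^{4/n} \leq 1 .
\]
For $n \geq 4$ we have $x \leq x^{4/n}$ on $[0,1]$. Hence $\Re\Omega + \frac{1}{n!}\omega^n + \Re(\Omega_1 + \Omega_2) \wedge \frac{1}{r!}\omega^r$ is a calibration on $\R^{4n}$ for every even $n \geq 4$, and $\Phi$ is the case in which the exponent equals one.
\end{Rem}

\end{document}
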